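\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem*{IntroMain}{Theorem \ref{thm:main}}
\newtheorem*{IntroSym}{Corollary \ref{cor:sym}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\area}{\mathsf{area}}
\newcommand{\bounce}{\mathsf{bounce}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\Nara}{\mathsf{Nara}}
\newcommand{\tNara}{\widetilde{\mathsf{Nara}}}
\newcommand{\Polyo}{\mathrm{Polyo}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\title{A short proof of the nabla formula for the $q,t$-Narayana polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

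\begin{abstract}
Aval, D'Adderio, Dukes, Hicks and Le Borgne proved that the
$q,t$-enumerators of the parallelogram polyominoes in an $m\times n$ box
are equal to $(qt)^{m+n-1}\langle\nabla e_{m+n-2},h_{m-1}h_{n-1}\rangle$.
Their proof rests on Haglund's two-part case of the shuffle conjecture.
We derive the formula directly from three textbook properties of Macdonald
polynomials. These provide a symmetric bilinear form on symmetric
functions, whose symmetry accounts both for the recursion satisfied by
polyominoes and for the appearance of $\nabla$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{parallelogram polyomino} with an $m\times n$ bounding box is the
region enclosed by two lattice paths that go from $(0,0)$ to $(m,n)$ by
North and East steps and share only their endpoints. The set
$\Polyo_{m,n}$ of these polyominoes is counted by a Narayana number.
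Dukes and Le Borgne \cite{DL} refined this count to the
\emph{$q,t$-Narayana polynomial}
$$
\Nara_{m,n}(q,t):=\sum_{P\in\Polyo_{m,n}}q^{\area(P)}t^{\bounce(P)},
$$
and Aval, D'Adderio, Dukes, Hicks and Le Borgne \cite{ADDHL} added the
companion polynomial
$$
\tNara_{m,n}(q,t):=\sum_{P\in\Polyo_{m,n}}q^{\dinv(P)}t^{\area(P)}.
$$
Our purpose is to give a short proof of the main theorem of \cite{ADDHL},
which expresses both polynomials through the operator $\nabla$ of Bergeron
and Garsia.

\begin{IntroMain}
Let $m,n\geq 1$. Then
$$
\Nara_{m,n}(q,t)=\tNara_{m,n}(q,t)
=(qt)^{m+n-1}\langle\nabla e_{m+n-2},h_{m-1}h_{n-1}\rangle .
$$
\end{IntroMain}

As in \cite{ADDHL}, the two symmetries conjectured in \cite{DL} follow.

\begin{IntroSym}
Let $m,n\geq 1$. Then
$\Nara_{m,n}(q,t)=\Nara_{m,n}(t,q)=\Nara_{n,m}(q,t)$.
\end{IntroSym}

The proof in \cite{ADDHL} matches polyominoes with a family of parking
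functions, and then invokes Haglund's theorem \cite{Hag} that this family
is enumerated by the scalar product above. The algebraic difficulty lies
in that theorem, which builds on the work of Garsia and Haglund \cite{GH}
and is now also a case of the shuffle theorem of Carlsson and Mellit
\cite{CM}. D'Adderio and Iraci \cite{DI} extended Theorem \ref{thm:main}
to decorated polyominoes. They rely on Haglund's results about the
functions $\nabla E_{n,k}$ and on \cite{DV}, where the tools include
Macdonald Pieri coefficients and an operator identity of Garsia, Haiman
and Tesler \cite{GHT}. D'Adderio and Romero \cite{DR} shortened the
proofs of many identities in this area by combining that operator
identity with Theta operators and the five-term relation of Garsia and
Mellit. For the related $q,t$-Catalan formula, Baek, Hwang, La and Yang
\cite{BHLY} recently gave a proof that replaces Macdonald polynomials by a
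longer computation with partial fractions.

The proof below uses none of these results. From the theory of Macdonald
polynomials it takes the Cauchy identity, Macdonald--Koornwinder
reciprocity, and the formula for a one-row shape. All three go back to
\cite[Chapter VI]{Mac}, and none of them involves $\nabla$ or lattice
paths. We use them to define a symmetric bilinear form and to obtain two
rules for moving a factor from one argument of the form to the other. One
rule gives the recursion for polyominoes. The other identifies the
solution of this recursion with the scalar product in Theorem
\ref{thm:main}. The closest earlier works are \cite{Hag} and \cite{DI}.
Several of our intermediate identities are equivalent to known ones, as
detailed in Remark \ref{rem:credit}; the contribution here is their short
derivation and the way they are combined.

The sections are arranged as follows.
\begin{itemize}
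\item Section \ref{sec:stats} recalls the statistics $\area$, $\bounce$
and $\dinv$.
\item Section \ref{sec:rec} shows that one recursion computes both
$q,t$-Narayana polynomials.
\item Section \ref{sec:sym} states the three facts that we quote,
introduces the bilinear form, and proves Theorem \ref{thm:main}.
\end{itemize}

\section{The statistics area, bounce and dinv}
\label{sec:stats}

Let $P\in\Polyo_{m,n}$. We call its two boundary paths \emph{upper} and
\emph{lower}, and write $\area(P)$ for the number of cells between them.

The \emph{bounce path} of $P$ starts with one East step from $(0,0)$.
It then alternates two moves until it arrives at $(m,n)$: go North to the
end of an East step of the upper path, and go East to the end of a North
step of the lower path. Number its maximal straight \emph{runs}
$0,1,\dots,\ell$, and let $c_0=1,c_1,\dots,c_\ell$ be their lengths. Then
$$
\bounce(P):=\sum_{i=1}^{\ell}\lceil i/2\rceil\,c_i .
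$$

To define $\dinv$, draw a segment in the Northwest direction from the end
of each East step of the lower path to the upper path, and label the step
by the number of cells that the segment crosses. Label each North step of
the upper path by $\overline{d}$, where $d$ is the number of uncrossed
cells of $P$ in its row. Each cell is counted once, so the labels add up
to $\area(P)$. Now list the steps of the two paths alternately: first
upper, first lower, second upper, second lower, and so on. The labels,
read in this order, form the \emph{area word} of $P$. We rename the
letters
$$
\overline{0},\,1,\,\overline{1},\,2,\,\overline{2},\dots
\qquad\text{as}\qquad 0,\,1,\,2,\,3,\,4,\dots,
$$
and write $a_1a_2\cdots a_{m+n}$ for the area word in the new alphabet.
Thus $\area(P)=\sum_i\lceil a_i/2\rceil$, and
$$
\dinv(P):=\#\{(i,j): i<j,\ a_j=a_i+1\}.
$$

\section{A recursion for $\Nara_{m,n}(q,t)$ and $\tNara_{n,m}(q,t)$}
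\label{sec:rec}

The decompositions in this section are those of \cite{ADDHL}, and the
encoding of a polyomino by a Dyck path is due to Delest and Viennot
\cite{DeVi}. We include the proofs in order to be self-contained.

Put $[k]_q:=(1-q^k)/(1-q)$ and $(q;q)_k:=(1-q)\cdots(1-q^k)$. For
$k\geq1$ and $j\geq 0$ we have the classical identity
\begin{equation}\label{eq:qbin}
\qbin{k+j-1}{j}:=\frac{(q;q)_{k+j-1}}{(q;q)_j\,(q;q)_{k-1}}
=h_j(1,q,\dots,q^{k-1}).
\end{equation}
For $k,a\geq1$ and $b\geq0$, define $S_k(a,b)$ by induction on $a+b$:
\begin{equation}\label{eq:rec}
S_k(a,0)=\qbin{k+a-1}{a},\qquad
S_k(a,b)=\sum_{j=1}^{a}t^{a-j}\qbin{k+j-1}{j}S_j(b,a-j)\quad(b\geq1).
\end{equation}

\begin{Prop}\label{prop:comb}
Let $m,n\geq1$. Then
$$
\Nara_{m,n}(q,t)=\tNara_{n,m}(q,t)=(qt)^{m+n-1}S_1(n,m-1).
$$
\end{Prop}

\begin{proof}
The solution of \eqref{eq:rec} is
$$
S_k(a,b)=\sum_{c}\ \prod_{i=1}^{\ell}
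t^{(\lceil i/2\rceil-1)c_i}\qbin{c_{i-1}+c_i-1}{c_i},
$$
where $c=(c_0,\dots,c_\ell)$ runs over the sequences of positive integers
with $c_0=k$, $c_1+c_3+\cdots=a$ and $c_2+c_4+\cdots=b$. Indeed, for
$b=0$ the only sequence is $(k,a)$. For $b\geq1$ and $c_1=j$, dropping
$c_0$ gives a sequence for $S_j(b,a-j)$ and lowers the exponent of $t$ by
$c_3+c_5+\cdots=a-j$. Hence $(qt)^{m+n-1}S_1(n,m-1)$ is the sum of
\begin{equation}\label{eq:weight}
\prod_{i=1}^{\ell}t^{\lceil i/2\rceil c_i}\,
h_{c_i}(q,q^2,\dots,q^{c_{i-1}})
\end{equation}
over the sequences with $c_0=1$, $c_1+c_3+\cdots=n$ and
$c_0+c_2+\cdots=m$. We fix such a sequence and interpret
\eqref{eq:weight} in two ways.

\smallskip
\emph{Area and bounce.}
Let $\beta$ be the path from $(0,0)$ whose runs, alternately East and
North, have lengths $c_0,\dots,c_\ell$. Say that run $i$ goes from $v_i$
to $v_{i+1}$. A polyomino has bounce path $\beta$ exactly when, for
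$1\leq i\leq\ell$, its upper path ($i$ odd) or lower path ($i$ even)
contains a piece $\pi_i$ from $v_{i-1}$ to $v_{i+1}$ whose last step is
parallel to run $i-1$. The pieces determine the polyomino: the upper path
is $\pi_1\pi_3\cdots$, the lower path is run $0$ followed by
$\pi_2\pi_4\cdots$, and the one that stops at $v_\ell$ is completed by
run $\ell$. Conversely, any choice of pieces gives a polyomino. The two
resulting paths lie weakly on opposite sides of $\beta$, and $\pi_i$
meets run $i$ only at $v_{i+1}$, so the paths share only their endpoints.

The cells between $\pi_i$ and $\beta$ form $c_i$ strips perpendicular to
run $i$, whose lengths are an arbitrary multiset of elements of
$\{1,\dots,c_{i-1}\}$. So \eqref{eq:weight} is the sum of
$q^{\area}t^{\bounce}$ over the elements of $\Polyo_{m,n}$ with bounce
path $\beta$.

\smallskip
\emph{Dinv and area.}
Let $P\in\Polyo_{n,m}$. After $i$ steps both paths are on the line
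$x+y=i$. Let $d_i$ be the difference of their heights, which is also the
number of cells of $P$ that this line crosses. If step $i$ of the lower
path goes East, its label is $d_i$. If step $i$ of the upper path goes
North, its label is $\overline{d_{i-1}}$. To see this, let step $i'$ be
the North step of the lower path in the same row. The cells of that row
lie on the lines $x+y=i,\dots,i'-1$. The uncrossed ones correspond to the
North steps among steps $i,\dots,i'-1$ of the lower path, and there are
$d_{i-1}$ of those.

Read the steps of the two paths alternately. Record a rise for each upper
North step and each lower East step, and a fall for each other step. The
resulting walk has height $2d_i$ after $2i$ steps. So the area word, in
the new alphabet, lists the starting heights of the rises. The conditions
$d_i>0$ for $0<i<m+n$ and $d_{m+n}=0$ say that the walk is a Dyck path
touching height $0$ only at its ends. Since a Dyck path is determined by
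the starting heights of its rises, the area word is a bijection from
$\Polyo_{n,m}$ to the words with $n$ odd letters and $m$ even letters
such that
\begin{equation}\label{eq:words}
a_1=0,\qquad 1\leq a_{i+1}\leq a_i+1\quad\text{for all }i.
\end{equation}

Consider the words \eqref{eq:words} with $c_i$ copies of $i$ for each
$i$. Every maximal block of $\ell$'s directly follows an $\ell-1$, and
deleting or inserting such blocks preserves \eqref{eq:words}. A letter
$\ell$ in the block after the $p$-th copy of $\ell-1$ adds $p$ to
$\dinv$. The letters $\ell$ therefore contribute the factor
$t^{\lceil \ell/2\rceil c_\ell}h_{c_\ell}(q,\dots,q^{c_{\ell-1}})$. By
induction on $\ell$, the sum of $q^{\dinv}t^{\area}$ over these words is
\eqref{eq:weight}.
\end{proof}

\begin{Ex}
From \eqref{eq:rec} we get $S_1(2,1)=tS_1(1,1)+S_2(1,0)=t+1+q$, and then
$S_1(2,2)=tS_1(2,1)+S_2(2,0)$. Thus
$\Nara_{3,2}(q,t)=(qt)^4(1+q+t+q^2+qt+t^2)$.
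\end{Ex}

\section{The symmetric function formula}
\label{sec:sym}

We work with symmetric functions over $\mathbb{Q}(q,t)$, with the Hall
scalar product and the isometry $\omega$ that exchanges $e_k$ and $h_k$.
Square brackets denote plethystic substitution, in which $q,t,u,z$ count
as variables. We put $\Omega[A]:=\sum_{k\geq 0}h_k[A]$, so that
$\Omega[A+B]=\Omega[A]\,\Omega[B]$. For $f$ homogeneous of degree $n$,
\begin{equation}\label{eq:basic}
f[A]=\langle f[X],h_n[AX]\rangle,\qquad f[-A]=(-1)^n(\omega f)[A].
\end{equation}

The cell $x$ in row $i$ and column $j$ of a partition $\mu$ has weight
$\chi_x:=q^{j-1}t^{i-1}$, arm $a(x):=\mu_i-j$ and leg $l(x):=\mu'_j-i$.
Put $M:=(1-q)(1-t)$ and
\begin{gather*}
B_\mu:=\sum_{x\in\mu}\chi_x,\qquad
T_\mu:=\prod_{x\in\mu}\chi_x=e_{|\mu|}[B_\mu],\qquad
\Pi_\mu:=\prod_{x\in\mu,\ x\neq(1,1)}(1-\chi_x),\\
w_\mu:=\prod_{x\in\mu}\bigl(q^{a(x)}-t^{l(x)+1}\bigr)
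\bigl(t^{l(x)}-q^{a(x)+1}\bigr).
\end{gather*}
The modified Macdonald polynomials $\Ht_\mu$ form a basis, and $\nabla$
is the linear operator given by $\nabla\Ht_\mu=T_\mu\Ht_\mu$. We quote
three facts from \cite[Chapter VI]{Mac}, in the notation of \cite{GHT}.
The first two are the \emph{Cauchy identity} and the \emph{one-row
formula}:
\begin{align}
e_n\Bigl[\frac{XY}{M}\Bigr]
&=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\,\Ht_\mu[Y]}{w_\mu},
\label{eq:cauchy}\\
\Ht_{(k)}[X]&=(q;q)_k\,h_k\Bigl[\frac{X}{1-q}\Bigr].
\label{eq:row}
\end{align}
The third is \emph{Macdonald--Koornwinder reciprocity}
(\cite[p.~332]{Mac}, \cite[Theorem 3.3]{GHT}): for all partitions
$\lambda$ and $\mu$, possibly empty,
\begin{equation}\label{eq:MK}
\Ht_\mu[1+u(MB_\lambda-1)]\prod_{x\in\lambda}(1-u\chi_x)
=\Ht_\lambda[1+u(MB_\mu-1)]\prod_{x\in\mu}(1-u\chi_x).
\end{equation}

\begin{Thm}\label{thm:main}
Let $m,n\geq 1$. Then
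$$
\Nara_{m,n}(q,t)=\tNara_{m,n}(q,t)
=(qt)^{m+n-1}\langle\nabla e_{m+n-2},h_{m-1}h_{n-1}\rangle .
$$
\end{Thm}

We first record the consequence announced in the introduction.

\begin{Cor}\label{cor:sym}
Let $m,n\geq 1$. Then
$\Nara_{m,n}(q,t)=\Nara_{m,n}(t,q)=\Nara_{n,m}(q,t)$.
\end{Cor}

\begin{proof}
The scalar product in Theorem \ref{thm:main} is unchanged when $m$ and
$n$ are exchanged. Exchanging $q$ and $t$ sends $T_\mu$ to $T_{\mu'}$
and, by Macdonald's duality \cite[Chapter VI]{Mac}, sends $\Ht_\mu$ to
$\Ht_{\mu'}$. So this exchange commutes with $\nabla$ and fixes
$\nabla e_{m+n-2}$.
\end{proof}

\subsection{A symmetric bilinear form}

Throughout, $f$ and $g$ denote symmetric functions with zero constant
term. Define
\begin{equation}\label{eq:form}
\{f,g\}:=\sum_{\mu\neq\varnothing}\frac{\Pi_\mu}{w_\mu}\,
\langle\omega\Ht_\mu,f\rangle\;g[B_\mu].
\end{equation}
The sum is finite: if $f$ is homogeneous of degree $n$, only the
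partitions of $n$ contribute. For $k\geq1$ put
$$
r_k:=(1-q^k)\,h_k[(1-t)X],\qquad\text{so that}\qquad r_1=Me_1 .
$$

\begin{Lem}\label{lem:sym}
We have $\{f,g\}=\{g,f\}$. Moreover, if $f$ is homogeneous of degree
$N\geq1$, then
\begin{equation}\label{eq:values}
\{f,r_k\}=f(1,q,\dots,q^{k-1}),\qquad
\langle\nabla e_N,\omega f\rangle=M\{f,e_1e_N\}.
\end{equation}
\end{Lem}

\begin{proof}
For nonempty $\lambda$ and $\mu$, divide \eqref{eq:MK} by $1-u$ and set
$u=1$:
\begin{equation}\label{eq:MK1}
\Pi_\lambda\Ht_\mu[MB_\lambda]=\Pi_\mu\Ht_\lambda[MB_\mu].
\end{equation}
Next, apply $\omega$ to \eqref{eq:cauchy} in the alphabet $X$ and take
the scalar product with $g[X]$:
\begin{equation}\label{eq:expand}
g[Y/M]=\sum_{\lambda\neq\varnothing}
\frac{\langle\omega\Ht_\lambda,g\rangle}{w_\lambda}\,\Ht_\lambda[Y].
\end{equation}
Substituting the case $Y=MB_\mu$ into \eqref{eq:form} gives
$$
\{f,g\}=\sum_{\lambda,\mu\neq\varnothing}
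\frac{\langle\omega\Ht_\mu,f\rangle}{w_\mu}\,
\frac{\langle\omega\Ht_\lambda,g\rangle}{w_\lambda}\,
\Pi_\mu\Ht_\lambda[MB_\mu],
$$
which is symmetric in $f$ and $g$ by \eqref{eq:MK1}.

Since $B_{(k)}=[k]_q$ and $\Pi_{(k)}=(q;q)_{k-1}$, formula \eqref{eq:row}
turns the case $\lambda=(k)$ of \eqref{eq:MK1} into
\begin{equation}\label{eq:rk}
\Ht_\mu\bigl[M[k]_q\bigr]=\Pi_\mu\,r_k[B_\mu].
\end{equation}
So the first formula in \eqref{eq:values} is \eqref{eq:expand} with $g=f$
and $Y=M[k]_q$. Finally, \eqref{eq:cauchy} with $Y=M$ and \eqref{eq:rk}
with $k=1$ give
$\nabla e_N=M\sum_{\mu\vdash N}\Pi_\mu B_\mu T_\mu\Ht_\mu/w_\mu$. As
$B_\mu T_\mu=(e_1e_N)[B_\mu]$, the second formula follows.
\end{proof}

The next lemma moves a factor $e_a$ or $r_k$ out of the second argument.

\begin{Lem}\label{lem:move}
For $a,b\geq0$ with $a+b\geq1$,
\begin{equation}\label{eq:moveE}
\{e_{a+b},\,e_a\,g\}=\{h_ae_b,\,g\}.
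\end{equation}
For $a,k\geq1$,
\begin{equation}\label{eq:moveR}
\{h_a,\,r_k\,g\}=\sum_{j=1}^{a}t^{a-j}\qbin{k+j-1}{j}\{r_jh_{a-j},\,g\}.
\end{equation}
\end{Lem}

\begin{proof}
We show that both identities hold term by term in \eqref{eq:form}. For
$\lambda=\varnothing$, reciprocity reads
$\Ht_\mu[1-u]=\prod_{x\in\mu}(1-u\chi_x)$. By \eqref{eq:basic}, the
coefficient of $(-u)^a$ in this equation is
\begin{equation}\label{eq:hook}
\langle\omega\Ht_\mu,h_ae_b\rangle=e_a[B_\mu]\qquad(\mu\vdash a+b).
\end{equation}
In particular $\langle\omega\Ht_\mu,e_{a+b}\rangle=1$, and
\eqref{eq:moveE} follows.

Now let $\mu\vdash a$. By \eqref{eq:basic},
$$
(\omega\Ht_\mu)[t+(1-t)z]=\sum_{j=0}^a\gamma_jz^j,
\qquad\text{where}\quad
\gamma_j:=t^{a-j}\bigl\langle\omega\Ht_\mu,\,h_j[(1-t)X]\,h_{a-j}\bigr\rangle .
$$
Comparing the coefficients of $u^{|\lambda|+|\mu|}$ in \eqref{eq:MK}
gives
\begin{equation}\label{eq:MKtop}
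T_\lambda\,(\omega\Ht_\mu)[1-MB_\lambda]
=T_\mu\,(\omega\Ht_\lambda)[1-MB_\mu].
\end{equation}
Take $\lambda=(i)$ with $i\geq0$, and divide by $(q;q)_i$. We have
$1-MB_{(i)}=t+(1-t)q^i$, and
$T_{(i)}/(q;q)_i=q^{\binom i2}/(q;q)_i=e_i[1/(1-q)]$ by Euler's formula.
Using \eqref{eq:row} on the right, we obtain
$$
\sum_{j=0}^a\gamma_j\,e_i\Bigl[\frac{q^j}{1-q}\Bigr]
=T_\mu\,e_i\Bigl[\frac1{1-q}-(1-t)B_\mu\Bigr].
$$
Multiply by $(-u)^i$ and sum over $i\geq 0$, using
$\sum_i(-u)^ie_i[A]=\Omega[-uA]$. Then multiply both sides by
$\Omega[u/(1-q)]$. The result is
$$
\sum_{j=0}^a\gamma_j\,\Omega\bigl[u[j]_q\bigr]
=T_\mu\,\Omega[u(1-t)B_\mu].
$$
Extract the coefficient of $u^k$, to which $j=0$ contributes nothing, and
multiply it by $1-q^k$. For $j\geq 1$, \eqref{eq:qbin} shows that
$(1-q^k)\,h_k\bigl[[j]_q\bigr]=(1-q^j)\qbin{k+j-1}{j}$. Hence
$$
\sum_{j=1}^at^{a-j}\qbin{k+j-1}{j}
\langle\omega\Ht_\mu,r_jh_{a-j}\rangle=T_\mu\,r_k[B_\mu].
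$$
Since $T_\mu=\langle\omega\Ht_\mu,h_a\rangle$ by \eqref{eq:hook}, this
proves \eqref{eq:moveR}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $k,a\geq1$. By \eqref{eq:values} and \eqref{eq:qbin} we have
$\{h_a,r_k\}=\qbin{k+a-1}{a}$. For $b\geq1$, formula \eqref{eq:moveR} and
the symmetry of the form give
$$
\{h_a,\,r_kh_b\}
=\sum_{j=1}^{a}t^{a-j}\qbin{k+j-1}{j}\{h_b,\,r_jh_{a-j}\}.
$$
These are the equations \eqref{eq:rec}, so
\begin{equation}\label{eq:S}
S_k(a,b)=\{h_a,\,r_kh_b\}.
\end{equation}

It remains to bring in $\nabla$. By symmetry and \eqref{eq:moveE}, for
every $d\geq0$,
\begin{equation}\label{eq:flip}
\{f,\,e_1e_d\}=\{h_1e_d,\,f\}=\{e_{d+1},\,e_1f\}.
\end{equation}
Suppose that $N:=m+n-2\geq1$. Then
\begin{align*}
\langle\nabla e_N,h_{m-1}h_{n-1}\rangle
&=M\{e_{m-1}e_{n-1},\ e_1e_N\}&&\text{by \eqref{eq:values}}\\
&=M\{e_{N+1},\ e_1e_{m-1}e_{n-1}\}&&\text{by \eqref{eq:flip}}\\
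&=M\{h_{m-1}e_n,\ e_1e_{n-1}\}&&\text{by \eqref{eq:moveE}, moving $e_{m-1}$}\\
&=M\{e_n,\ e_1h_{m-1}e_n\}&&\text{by \eqref{eq:flip}}\\
&=M\{h_n,\ e_1h_{m-1}\}&&\text{by \eqref{eq:moveE}, moving $e_n$}\\
&=S_1(n,m-1)&&\text{by \eqref{eq:S}, as $r_1=Me_1$.}
\end{align*}
If $m=n=1$, the first and last expressions are both $1$. Proposition
\ref{prop:comb} now shows that $\Nara_{m,n}(q,t)$ and $\tNara_{n,m}(q,t)$
are both equal to $(qt)^{m+n-1}\langle\nabla e_N,h_{m-1}h_{n-1}\rangle$.
This expression is symmetric in $m$ and $n$, so it also equals
$\tNara_{m,n}(q,t)$. \qed

\begin{Rem}\label{rem:credit}
We indicate how the steps above relate to earlier work; nothing in this
remark is used in the proof. Let $\Delta_g$ be the operator given by
$\Delta_g\Ht_\mu=g[B_\mu]\Ht_\mu$. Then
$$
\{h_a,r_kh_b\}=\bigl\langle\Delta_{h_b}e_a\bigl[X[k]_q\bigr],e_a\bigr\rangle .
$$
These scalar products occur in \cite{Hag}. For their connection with
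polyominoes, and for the identity
$\langle\nabla e_{m+n-2},h_{m-1}h_{n-1}\rangle
=\langle\Delta_{h_{m-1}}e_n,e_n\rangle$ that our last computation
reproves, see \cite{DI}. Expanding by the Cauchy identity and then
applying \eqref{eq:MK1}, as in Lemma \ref{lem:sym}, is a device of
\cite{GH,Hag}. Formula \eqref{eq:rk} is \cite[Proposition 2.2]{GH},
formula \eqref{eq:hook} is due to Macdonald \cite[p.~362]{Mac}, and
\eqref{eq:flip} is \cite[Corollary 2]{Hag}. Rule \eqref{eq:moveR} is
equivalent to Haglund's formula for $\nabla E_{n,k}$
\cite[Theorem 2.5]{Hag}, and its combination with symmetry corresponds to
\cite[Theorem 2.11]{Hag}. The limiting form \eqref{eq:MKtop} of
reciprocity is also known; it is used, for instance, in \cite{Zab}.
\end{Rem}

\end{document}
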